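\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\Podd}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\depth}{\operatorname{depth}}
\title{Binary Moves and Connectivity in Goldbach Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
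\begin{document}
\maketitle

\begin{abstract}
A binary move replaces two summands of a partition into odd primes by
two odd primes with the same sum. Nelson asked whether these moves
connect all partitions of $n$ into $d$ odd primes, or equivalently
whether the binary Goldbach ring $G$ is a domain. We prove that for
$d=3$ they do so for all but $O_\eps(X^{3/4+\eps})$ odd $n\le X$.
Up to finitely many generators, this case accounts for the whole
difference between $G$ and its toric quotient. For each $d\ge4$ and
every $n$, one component contains all but $O(n^{(d-1)/2+\eps})$ of the
partitions, about the square root of their number. What remains of the
question is a binary Goldbach problem. If every large even $N$ has at
least $N^{1/2+\delta}$ Goldbach representations, then connectivity
holds whenever $n/d$ is large. Conversely, if $G$ is even reduced, then
every large multiple of six is a sum of two primes. We also show that
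the variable truncations of $G$ eventually have depth at most one, and
that the relation-weight truncations have depth $O((\log m)^2)$ at
every cutoff $m$ and at most four at almost every cutoff.
\end{abstract}
\noindent{\small\textit{2020 Mathematics Subject Classification.}
Primary 11P32, 13F65; Secondary 13D02, 13C15, 11B13.\par}

\section{Introduction}\label{sec:intro}

The number $39$ equals both $5+17+17$ and $13+13+13$. The identities
$5+17=3+19$, $3+17=7+13$ and $7+19=13+13$ lead from one decomposition
to the other, two summands at a time:
\[
 x_5x_{17}^2=x_3x_{17}x_{19}=x_7x_{13}x_{19}=x_{13}^3 .
\]
The labels on the left are all $2$ modulo $3$, and those on the right
are all $1$ modulo $3$. Any path between the two must therefore use
the prime $3$, and in doing so it writes $36$ as a sum of two primes.

Such paths are equalities in the binary Goldbach ring, introduced by
Nelson \cite{Nelson}. Let $\Podd$ be the set of odd primes, let $\kk$
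be a field, and put
\[
 R=\kk[x_p:p\in\Podd],\qquad
 I=(x_px_q-x_{p'}x_{q'}\mid p+q=p'+q'),\qquad G=R/I .
\]
The \emph{fiber} $\M_{n,d}$ is the set of monomials
$x_{p_1}\cdots x_{p_d}$ of \emph{weight} $p_1+\cdots+p_d=n$. A
\emph{binary move} replaces a factor $x_px_q$ by a factor
$x_{p'}x_{q'}$ of the same weight. The toric ideal $J\supseteq I$ is
the kernel of $x_p\mapsto u^pv$, and it identifies all the monomials
of a fiber.

Nelson proved that two monomials of one fiber become connected by
binary moves after enough auxiliary primes are adjoined to both
\cite[Theorem~6.2]{Nelson}. This settled a conjecture of K\'atai and
Phong. He then asked whether the auxiliary primes can be omitted
\cite[Question~8.1]{Nelson}: is every fiber connected? Equivalently,
is $I=J$, and is $G$ a domain? The translation between connectivity
and binomial ideals is that of Diaconis, Eisenbud and Sturmfels
\cite{DES}. To our knowledge, no infinite family of fibers of a fixed
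degree $d\ge3$ was known to be connected. Our first result reduces the
question to $d=3$, up to finitely many generators, and answers it
there for almost every weight.

\begin{maintheorem}[Almost all cubic fibers are connected]\label{main:cubic}
Let $\eps>0$. For all but $O_\eps(X^{3/4+\eps})$ odd $n\le X$, any two
representations of $n$ as a sum of three odd primes are joined by
binary moves. Over every field, $J$ is generated by $I$, by finitely
many binomials of degree at least four, and by cubic binomials of which
$O_\eps(X^{3/4+\eps})$ have weight at most $X$.
\end{maintheorem}

This follows from a description of the components of every fiber. Let
$r(N)$ count the pairs of odd primes $p\le q$ with $p+q=N$. Call a
positive even integer $N$ \emph{exceptional} if $r(N)<N/(\log N)^3$,
and let $E(X)$ count the exceptional integers up to $X$.

\begin{maintheorem}[The principal component]\label{main:structure}
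Let $X$ be sufficiently large, and put $K=(E(X)+1)(\log X)^{16}$. Call
a monomial \emph{rich} if it has a factor $x_px_q$ with $r(p+q)>K$.
\begin{enumerate}
\item[(i)] For $n\le X$ and every $d\ge4$, the rich monomials of
$\M_{n,d}$ lie in one component.
\item[(ii)] For $n\le X$, the rich monomials of $\M_{n,3}$ lie in at
most two components. They lie in one if $3\nmid n$ or $r(n-3)>K$.
\item[(iii)] For every $d\ge3$, the fibers $\M_{n,d}$ with $n\le X$
together have at most $(4K\log^3X)^{d/2}$ components with no rich
monomial. Each of these fibers has at most $(2K\log^3X)^{d-1}$
monomials that are not rich.
\end{enumerate}
\end{maintheorem}

The threshold for $X$ does not depend on $d$, and the proof needs only
the classical circle method and sieve. The theorem turns any bound for
the Goldbach exceptional set into a bound for the failure of
connectivity. We use
\begin{equation}\label{eq:half}
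 E(X)\ll_\eps X^{1/2+\eps}.
\end{equation}
Hardy and Littlewood \cite{HL} obtained this exponent under the
generalized Riemann hypothesis. H.~Li and Z.~Liu recently obtained it
from the zero-free half-plane of \cite{OAI}; their estimates are
recalled in Proposition~\ref{prop:exceptional}. The numerical
exponents in our results rest on these recent preprints. For the
words ``almost all'' in Theorem~\ref{main:cubic}, any exponent below
$2/3$ in \eqref{eq:half} would suffice. The corresponding exponent for
integers with no representation was $7/10$ \cite{Zhao} until Pintz and
Alth\"ofer \cite{PA} used the half-plane to lower it to $7/12$.

For fixed $d\ge4$ and large $n\equiv d\pmod2$, the fiber $\M_{n,d}$
has order $n^{d-1}/(\log n)^d$ monomials. Taking $X=n$ in
Theorem~\ref{main:structure} shows that one component contains all but
$O_{d,\eps}(n^{(d-1)/2+\eps})$ of them, with no exceptional weights.
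It also follows that one auxiliary prime suffices in Nelson's theorem,
and that almost every prime will serve (Corollary~\ref{cor:one-prime}).

We do not prove that $G$ is a domain. The obstacle is the one seen at
weight $39$: the rest of the question lies between two forms of the
binary Goldbach conjecture.

\begin{maintheorem}[Comparison with Goldbach's conjecture]\label{main:goldbach}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $r(N)\ge N^{1/2+\delta}$ for some $\delta>0$
and all large even $N$. Then there is a constant $C$ such that every
nonempty fiber $\M_{n,d}$ with $n\ge Cd$ is connected. The ideal $J/I$
is finitely generated, and the Goldbach ring becomes a domain when
finitely many odd labels are adjoined to $\Podd$.
\item[(ii)] Suppose that $G$ is reduced, or that $J/I$ is finitely
generated. Then every sufficiently large multiple of six is a sum of
two primes.
\end{enumerate}
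\end{maintheorem}

The hypothesis in (i) asks for about the square root of the count
predicted by Hardy and Littlewood. Without any hypothesis, moves on
three summands connect every fiber with $n/d$ large
(Corollary~\ref{cor:ternary}). One can also obtain a Koszul domain by
adjoining a set with only $O((\log X)^4)$ labels up to $X$
(Proposition~\ref{prop:thin}).

The same methods apply to the finite truncations. Put
$\A_m=\Podd\cap[1,m]$. As in \cite{Nelson}, $G^{<m}$ is the quotient
of $R^{<m}=\kk[x_p:p\in\A_m]$ by all binary relations on $\A_m$, and
$G^{\le m}$ is its quotient by those of weight at most $m$. Nelson
proved $\depth G^{<m}\le2$ for large $m$ and
$\depth G^{\le m}\ll_A m/(\log m)^A$
\cite[Corollary~6.8 and Theorem~6.11]{Nelson}. He asked which cutoffs
have depth zero, one or two, and whether the second depth is bounded
\cite[Question~8.4]{Nelson}.

\begin{maintheorem}[Depth under truncation]\label{main:depth}
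The following hold uniformly over all fields.
\begin{enumerate}
\item[(i)] For all sufficiently large $m$ we have $\depth G^{<m}\le1$.
\item[(ii)] For all $m\ge3$ we have $\depth G^{\le m}\ll(\log m)^2$.
Moreover $\depth G^{\le m}\le4$ for all but $O_\eps(X^{1/2+\eps})$
cutoffs $m\le X$.
\end{enumerate}
\end{maintheorem}

Thus depth two occurs at only finitely many variable cutoffs, and the
projective dimension of $G^{<m}$ is eventually $|\A_m|-1$ or $|\A_m|$.

Section~\ref{sec:analytic} collects the analytic estimates, and
Section~\ref{sec:principal} proves Theorem~\ref{main:structure}.
Section~\ref{sec:toric} deduces Theorems~\ref{main:cubic}
and~\ref{main:goldbach}. Section~\ref{sec:depth} treats depth, and
Section~\ref{sec:questions} lists what is left open.

\section{Components and prime counts}\label{sec:analytic}

\subsection{Notation}
In a fixed bidegree, $I$ is spanned by the differences of monomials
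related by one move. So two monomials are equal in $G$ exactly when
they lie in the same component, and the components of $\M_{n,d}$ give
a basis of $G_{n,d}$ \cite[Proposition~2.5]{Nelson}. For a nonempty
fiber,
\begin{equation}\label{eq:components}
 \dim_\kk(J/I)_{n,d}=\#\{\text{components of }\M_{n,d}\}-1 .
\end{equation}
The same description holds for any set of positive labels. If all its
fibers are connected, the Goldbach ring equals its toric quotient and
is a domain.

Let $r_m(N)$ count the pairs $p\le q$ in $\A_m$ with $p+q=N$. All
quadratic monomials of weight $N$ have the same class, which we call
$Q_N$, in $G$ or in $G^{<m}$ according to context. If $a+b+c=n$ with
$a,b,c$ in the support, then
\begin{equation}\label{eq:edge}
 x_aQ_{n-a}=x_ax_bx_c=x_bQ_{n-b}.
\end{equation}
We will often use the following observation. \emph{If three integers
have sum divisible by $3$, then their residues modulo $3$ are all
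equal or all different.} For three primes, the second case requires
one of them to be $3$. The role of these residues in the relation
group is explained in \cite[Section~6.1]{Nelson}. Implied constants
never depend on the field, and they need not be effective.

\subsection{Almost all prime pairs and triples}
The next lemma is a weak form of the prime tuples conjecture on
average, due to Lavrik \cite{Lavrik}, Balog \cite{Balog} and Kawada
\cite{Kawada}. We derive the version we need.

Call a pair $(N,N')$ of even integers \emph{$m$-admissible} if
$0\le N,N'\le2m$, if $|N-N'|\le m$, and if the residues of $N$ and
$N'$ modulo $3$ are not $1$ and $2$ in some order.

\begin{lemma}\label{lem:almost-all}
Fix $A>0$, and let $m$ be large.
\begin{enumerate}
\item[(a)] We have $r_m(N)\ge m/(\log m)^3$ for all but
$O_A(m/(\log m)^A)$ even $N\in[m/8,15m/8]$.
\item[(b)] For all but $O_A(m^2/(\log m)^A)$ of the $m$-admissible
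pairs $(N,N')$, there is an integer $t$ with $t,\,N-t,\,N'-t\in\A_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $L=\log m$ and $z=\exp(L^{1/10})$. Let $\vartheta(t)=\log t$ for
$t\in\A_m$, let
\[
 \nu(t)=\prod_{p<z}\frac{p}{p-1}\mathbf 1_{p\nmid t}
 \qquad(1\le t\le m),
\]
and extend both functions by zero. The product includes $p=2$. Both
functions are $O(L)$. For $\Delta=\vartheta-\nu$ and every fixed $D$,
\begin{equation}\label{eq:U2}
 \int_0^1|\widehat\Delta(\alpha)|^4\,d\alpha\ll_D m^3L^{-D}.
\end{equation}
This is a form of the estimates of Vinogradov and Siegel--Walfisz. It
follows from the case $k=2$ of \cite[Theorems~2.5 and~2.7]{TT} and
Siegel's theorem. The prime $2$ and the proper prime powers make a
negligible contribution.

Put $B=A+1$, and let $g=O(L^2)$ be supported on $[1,m]$. Parseval's
identity, the Cauchy--Schwarz inequality and \eqref{eq:U2} give
\[
 \sum_N\Bigl|\sum_t g(t)\Delta(N-t)\Bigr|^2
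 \le\|\widehat g\|_4^2\,\|\widehat\Delta\|_4^2\ll_A m^3L^{-3B}.
\]
The inner sum is therefore at most $mL^{-B}$ in absolute value for all
but $O_A(mL^{-B})$ values of $N$. Use this first in the variable $N'$
with $g(t)=\vartheta(t)\vartheta(N-t)$, and then in the variable $N$
with $g(t)=\vartheta(t)\nu(N'-t)$. Outside $O_A(m^2L^{-B})$ admissible
pairs we obtain
\begin{equation}\label{eq:replace}
 \sum_t\vartheta(t)\vartheta(N-t)\vartheta(N'-t)
 =\sum_t\vartheta(t)\nu(N-t)\nu(N'-t)+O(mL^{-B}).
\end{equation}

The sum on the right sifts the primes of an interval of length
\[
 H=\min\{m,\ N,\ N',\ 2m-N,\ 2m-N',\ m-|N-N'|\}+O(1).
\]
Let $\rho(p)$ be the number of distinct nonzero residues among $N,N'$
modulo $p$. Admissibility gives $\rho(2)=0$ and $\rho(3)\le1$, and
always $\rho(p)\le2$. Apply the fundamental lemma of the sieve at level
$m^{1/3}$, with the Bombieri--Vinogradov theorem for the remainders
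\cite[Chapters~6 and~17]{IK}. Uniformly in $N$ and $N'$, the sum is
\[
 (1+o(1))\,H\prod_{p<z}\Bigl(1-\frac{\rho(p)}{p-1}\Bigr)
 \Bigl(\frac p{p-1}\Bigr)^2+O_A(mL^{-B}).
\]
Each factor is at least $1/2$ and at least $1-O(p^{-2})$, so the
product is $\gg1$. Also $H\ge mL^{-A}$ outside $O(m^2L^{-A})$
admissible pairs. For the remaining pairs the left side of
\eqref{eq:replace} is positive, which proves (b).

For (a), omit the factor involving $N'$. The interval then has length
at least $m/8-O(1)$. The same argument gives
$\sum_t\vartheta(t)\vartheta(N-t)\gg m$, and hence $r_m(N)\gg m/L^2$,
outside $O_A(mL^{-A})$ values of $N$.
\end{proof}

Summing (a) over dyadic ranges gives the classical bound
\begin{equation}\label{eq:classical}
 E(X)\ll_A X/(\log X)^A\qquad(A>0).
\end{equation}

\subsection{The exceptional set}
\begin{proposition}\label{prop:exceptional}
We have $E(X)\ll X^{1/2}(\log X)^{100}$. In particular
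\eqref{eq:half} holds.
\end{proposition}
\begin{proof}
We use the estimates of Li and Liu as stated in
\cite[Section~2, Theorems~A--C]{ACPP}. Their hypothesis is supplied by
the theorem that no Dirichlet $L$-function vanishes in
$\operatorname{Re}s>7/8$ \cite{OAI}. There is a smooth
$w:\mathbb R\to[0,1]$ supported in $(0,1)$ and, for each large $X$, a
set $\mathfrak M\subseteq[0,1]$ of major arcs with the following
properties. Write $e(y)=e^{2\pi iy}$ and
$S(\alpha)=\sum_pw(p/X)(\log p)e(p\alpha)$. Then
\[
 \int_{\mathfrak M}S(\alpha)^2e(-N\alpha)\,d\alpha\gg X
 \quad\text{for all even }N\in[X/2,X],
\]
and
\[
 \int_{[0,1]\setminus\mathfrak M}|S(\alpha)|^4\,d\alpha
 \ll X^{5/2}(\log X)^{100}.
\]
The integral of $S(\alpha)^2e(-N\alpha)$ over $[0,1]$ is at most
$2r(N)(\log X)^2$, which is $o(X)$ when $N$ is exceptional. For such
$N\in[X/2,X]$ the integral over $[0,1]\setminus\mathfrak M$ has
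absolute value $\gg X$. By Bessel's inequality this happens
$O(X^{1/2}(\log X)^{100})$ times. Now sum over dyadic ranges.
\end{proof}

\section{The principal component}\label{sec:principal}

\subsection{Cubic fibers}
By \eqref{eq:edge}, a cubic monomial can be followed through one of its
labels at a time. We first join two labels that each occur in very
many monomials of the fiber. We work in $G^{<m}$, since this form is
needed again in Section~\ref{sec:depth}.

\begin{lemma}\label{lem:core}
Let $m$ be sufficiently large and let $n$ be odd. Suppose that
$a,a'\in\A_m$ satisfy
\[
 r_m(n-a),\ r_m(n-a')\ \ge\ m/(\log m)^8 ,
\]
and that $3\nmid n$ or $a\equiv a'\pmod3$. Then
$x_aQ_{n-a}=x_{a'}Q_{n-a'}$ in $G^{<m}$.
\end{lemma}
\begin{proof}
We may assume $a\ne a'$. If $3\mid n$, then neither label is $3$.
Consider the representations of $n-a$ by two elements of
$\A_m\setminus\{3\}$, and let $B$ be the set of their summands. Define
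$B'$ from $a'$ in the same way. Each set has at least
$m/(\log m)^8-1$ elements.

For $b\in B$ and $b'\in B'$, the pair $(n-b,n-b')$ is $m$-admissible.
Indeed, each entry is a sum of two elements of $\A_m$, and the entries
differ by at most $m$. If $3\nmid n$, neither entry has the nonzero
residue $n\bmod3$. If $3\mid n$, then
$b\equiv a\equiv a'\equiv b'\pmod3$, so the entries are congruent.

There are $\gg m^2/(\log m)^{16}$ of these pairs. By
Lemma~\ref{lem:almost-all}(b) with $A=17$, there are $b\in B$,
$b'\in B'$ and $t$ with $t,\ n-b-t,\ n-b'-t\in\A_m$. Four uses of
\eqref{eq:edge} give
\[
 x_aQ_{n-a}=x_bQ_{n-b}=x_tQ_{n-t}=x_{b'}Q_{n-b'}=x_{a'}Q_{n-a'}.
 \qedhere
\]
\end{proof}

For the rest of this section $X$ is sufficiently large and $L=\log X$.
For $j\ge1$ put
\[
 K_j=(E(X)+1)L^{4j},\qquad
 \E_j=\{N\text{ even}:2\le N\le X,\ r(N)\le K_j\}.
\]
The threshold in Theorem~\ref{main:structure} is $K=K_4$. An element of
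$\E_j$ is either exceptional or at most $K_jL^3$, so
\begin{equation}\label{eq:levels}
 |\E_j|\le2K_jL^3=2K_{j+1}/L .
\end{equation}
Thus a sum with more than $K_{j+1}$ representations offers enough
choices to avoid $\E_j$.

\begin{lemma}\label{lem:cubic}
Let $n\le X$ be odd, and let $a,a'\in\Podd$ satisfy
$r(n-a),\,r(n-a')>K_1$. Then $x_aQ_{n-a}=x_{a'}Q_{n-a'}$ in $G$ under
any one of the following conditions:
\[
 \text{\rm(a) }3\nmid n;\qquad
 \text{\rm(b) }a\equiv a'\pmod3;\qquad
 \text{\rm(c) }r(n-3)>K_2 .
\]
\end{lemma}
\begin{proof}
Since $n>K_1\ge L^4$, the weight $n$ is large. Suppose first that (a)
or (b) holds and that $a\ne a'$. The smaller summands in the
representations of $n-a$ are more than $E(X)+1$ distinct primes
$b\le n/2$. For one of them, $b>3$ and $n-b$ is not exceptional. Then
\[
 x_aQ_{n-a}=x_bQ_{n-b},\qquad r_n(n-b)=r(n-b)\ge\frac{n}{2(\log n)^3}.
\]
If $3\mid n$, then none of $a$, $b$, $n-a-b$ is $3$, so
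$b\equiv a\pmod3$. Choose $b'$ for $a'$ in the same way, and apply
Lemma~\ref{lem:core} to $b,b'$ with $m=n$.

Now suppose that (c) holds and $3\mid n$. Each element of $\E_1$ has
the form $n-b$ or $n-c$ for at most one representation $n-3=b+c$.
Since $|\E_1|<K_2$, some representation has $n-b,\,n-c\notin\E_1$.
The primes $3,b,c$ are not all equal to $3$, so they have three
different residues. By \eqref{eq:edge},
\[
 x_3Q_{n-3}=x_bQ_{n-b}=x_cQ_{n-c}.
\]
Case (b) identifies both $x_aQ_{n-a}$ and $x_{a'}Q_{n-a'}$ with this
element.
\end{proof}

\subsection{Quartic and higher fibers}
A fourth label lets us vary the weight of a cubic factor. We can then
arrange condition (c), and the obstruction modulo $3$ disappears.

\begin{lemma}\label{lem:quartic}
Let $n\le X$ be even. All the elements $x_ax_bQ_N$ with $a,b\in\Podd$,
$a+b+N=n$ and $r(N)>K_3$ are equal in $G$.
\end{lemma}
\begin{proof}
Fix $s\in\{3,5\}$ with $3\nmid n-s$, and consider one such element.
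The integer $N$ is large. Each nonzero residue class modulo $3$
therefore contains at least $\pi(N/2)/3\ge r(N)/3>K_3/3$ odd primes
$t\le N/2$. By \eqref{eq:levels}, $3|\E_2|<K_3/3$. So we can choose
such a prime $t$, with $t\equiv a\pmod3$ if $a\ne3$, for which none of
the positive even integers
\[
 n-b-t,\qquad n-s-t,\qquad n-3-t
\]
lies in $\E_2$.

Apply Lemma~\ref{lem:cubic} in weight $n-b=N+a$. Condition (b) holds
if $a\ne3$, and condition (c) holds if $a=3$. We get
$x_aQ_N=x_tQ_{n-b-t}$. In weight $n-t$ condition (c) holds, and we get
$x_bQ_{n-b-t}=x_sQ_{n-s-t}$. Hence
\[
 x_ax_bQ_N=x_s\cdot x_tQ_{n-s-t}.
\]
By condition (a) in weight $n-s$, the element $x_tQ_{n-s-t}$ is the
same for every odd prime $t$ with $r(n-s-t)>K_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:structure}(i) and (ii)]
A rich cubic monomial has class $x_aQ_{n-a}$ with $r(n-a)>K_4$. If
$3\nmid n$ or $r(n-3)>K_4$, Lemma~\ref{lem:cubic} shows that all these
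classes are equal. Otherwise $a\ne3$, and the class depends only on the
nonzero residue of $a$ modulo $3$. This proves (ii).

For (i), we may assume that the fiber has a rich monomial. Let $N_0$
be the least integer with $r(N_0)>K_4$. There are more than
$K_4>|\E_3|$ odd primes $t\le N_0/2$. For each odd $w$ with
$N_0<w\le X$, we can therefore fix such a prime with $r(w-t)>K_3$. Put
$h_w=x_tQ_{w-t}$.

A rich monomial of $\M_{n,d}$ has class
$Q_Nx_{p_1}\cdots x_{p_{d-2}}$ with $r(N)>K_4$, and so $N\ge N_0$.
Lemma~\ref{lem:quartic} gives
\[
 Q_Nx_{p_1}x_{p_2}=x_3h_{N+p_1+p_2-3},\qquad
 x_ph_w=x_3h_{w+p-3}\quad(w>N_0,\ w+p\le X).
\]
Use the first identity once, and then the second for each of
$p_3,\ldots,p_{d-2}$. The index of $h$ never decreases, and all weights
are at most $n$. The class is therefore $x_3^{d-3}h_{n-3(d-3)}$, which
depends only on $n$ and $d$.
\end{proof}

\subsection{Counting the remaining components}
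A component without a rich monomial has all its pair sums in the small
set $\E_4$. Counting cubic monomials by their three pair sums would
give the bound $|\E_4|^3$, which is too weak for
Theorem~\ref{main:cubic}. We count one representative of each
component instead. The use of extremal representatives follows
Gyarmati, Matolcsi and Ruzsa \cite{GMR}. The resulting inequality is
also a form of Macaulay's growth bound, which was applied to sumsets
by Eliahou and Mazumdar \cite{EM}. Our representatives are the
component maxima of \cite[Proposition~3.10]{Nelson}.

\begin{lemma}\label{lem:count}
Let $\E$ be a finite set of integers and let $d\ge3$. Consider the
components of all fibers of degree $d$ in which every factor $x_px_q$
of every monomial has $p+q\in\E$. There are at most $(2|\E|)^{d/2}$
such components.
\end{lemma}
\begin{proof}
For each $N\in\E$ with $r(N)>0$, select the unique representation
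$N=p+q$ with the largest product $pq$. Let $M$ be the finite symmetric
matrix with $M_{pq}=M_{qp}=1$ for each selected pair and all other
entries zero. Then $\operatorname{tr}M^2\le2|\E|$.

In each of the components, choose a monomial $x_{p_1}\cdots x_{p_d}$
with the largest product of labels. Every pair of its labels is a
selected pair, since otherwise a move would increase that product. So
$M_{p_1p_2}M_{p_2p_3}\cdots M_{p_dp_1}=1$. Distinct components give
distinct tuples, and their number is at most $\operatorname{tr}M^d$.
The eigenvalues of $M$ are real, so
$\operatorname{tr}M^d\le(\operatorname{tr}M^2)^{d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:structure}(iii)]
The first assertion follows from Lemma~\ref{lem:count} with $\E=\E_4$
and from \eqref{eq:levels}. For the second, let
$x_{p_1}\cdots x_{p_d}\in\M_{n,d}$ be a monomial that is not rich. The
$d-1$ sums $p_1+p_j$ with $j\ge2$ lie in $\E_4$. Their total is
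$n+(d-2)p_1$, so they determine $p_1$ and then the monomial. There are
at most $|\E_4|^{d-1}$ choices.
\end{proof}

\begin{corollary}[The size of $J/I$]\label{cor:hilbert}
For fixed $d\ge3$ and $\eps>0$,
\[
 \sum_{n\le X}\dim_\kk(J/I)_{n,d}
 \ll_d\bigl((E(X)+1)(\log X)^{19}\bigr)^{d/2}\ll_{d,\eps}X^{d/4+\eps}.
\]
\end{corollary}
\begin{proof}
Apply \eqref{eq:components} and Theorem~\ref{main:structure}. A second
component containing rich monomials can occur only when $d=3$ and
$n-3\in\E_4$. These contribute at most $|\E_4|$ to the sum. The last
inequality is \eqref{eq:half}.
\end{proof}

This also bounds the nonlinear rows of the Betti table of $G$ over
$R$. In the Koszul complex on the variables, a term of homological
degree $i\ge1$ and weight $n$ is determined by its coefficient and by
$i-1$ of its exterior labels. Hence for fixed $j\ge3$,
\[
 \dim_\kk\operatorname{Tor}^R_i(G,\kk)_{n,i+j}
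 \le\pi(n)^{i-1}\sum_{w\le n}\dim_\kk G_{w,j}
 \ll_{j,\eps}n^{i-1+\max(1,\,j/4)+\eps}.
\]
The bound in \cite[Corollary~5.4]{Nelson} is $O(\pi(n)^{i+j-2})$.

\begin{corollary}[One auxiliary prime]\label{cor:one-prime}
Let $f\in J$. Then $x_pf\in I$ for all but $O_{f,\eps}(X^{1/2+\eps})$
odd primes $p\le X$.
\end{corollary}
\begin{proof}
It suffices to treat $f=u-u'$ with $u,u'\in\M_{n,d}$ and $d\ge3$. Let
$a$ be a label of $u$ and let $a'$ be a label of $u'$. For large $X$,
apply Theorem~\ref{main:structure} at the scale $2X$. Unless $p+a$ or
$p+a'$ lies in $\E_4$, the monomials $x_pu$ and $x_pu'$ are rich of
degree at least four, and so they are equal in $G$.
\end{proof}

The classical bound \eqref{eq:classical} already gives this conclusion
for almost all primes. In particular it gives a proof of Nelson's
interpolation theorem that does not use the theorem on general linear
equations in primes.

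\section{The toric ideal and Goldbach's conjecture}\label{sec:toric}

\subsection{Generators of the toric ideal}
Let $\m$ be the ideal of $R$ generated by the variables. If two
monomials of one fiber share a variable, their difference lies in
$\m J$.

\begin{proposition}\label{prop:generators}
We have $J_{n,d}=(\m J)_{n,d}$ for all but finitely many pairs $(n,d)$
with $d\ge4$.
\end{proposition}
\begin{proof}
It suffices to join any two monomials of $\M_{n,d}$ by a chain in which
consecutive monomials share a variable.

Let $d=4$, let $n$ be large and even, and take $X=n$. By
\eqref{eq:classical} and \eqref{eq:levels}, $|\E_4|=o(n/\log n)$. For
each odd prime $p\le n/4$ there is therefore an odd prime $t\le n/4$
with $n-p-t\notin\E_4$. Thus $x_p$ divides a rich monomial of
$\M_{n,4}$. Every monomial of this fiber has a label at most $n/4$, so
it shares a variable with a rich monomial. The rich monomials are
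joined by binary moves, each of which keeps two variables.

Let $d\ge5$ and put $k=n-3d$, an even integer. The least label $p$ of
a monomial in $\M_{n,d}$ satisfies $p-3\le k/d$. The odd integer
\[
 n-p-3(d-4)=k-(p-3)+9
\]
is then at least $4k/5$. If $k$ exceeds an absolute constant $k_0$, it
is a sum of three odd primes by Vinogradov's theorem. Our monomial
then shares $x_p$ with a monomial divisible by $x_3$, and this
suffices. If $k\le k_0$ and $d>k_0/2$, every monomial of the fiber is
divisible by $x_3$. Only finitely many pairs $(n,d)$ remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cubic}]
Corollary~\ref{cor:hilbert} gives
$\sum_{n\le X}\dim_\kk(J/I)_{n,3}\ll_\eps X^{3/4+\eps}$. By
\eqref{eq:components}, this sum bounds the number of disconnected cubic
fibers of weight at most $X$. It also equals the number of cubic
binomials of weight at most $X$ that must be added to $I$. The ideals
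$I$ and $J$ agree in degrees at most two.
Proposition~\ref{prop:generators} and induction on the degree show
that finitely many further binomials complete a generating set.
\end{proof}

The Goldbach rings of higher arity in \cite{Nelson} allow a move to
replace $k$ summands at once. For them no weights need be excluded
once $n/d$ is large.

\begin{corollary}[Moves of higher arity]\label{cor:ternary}
There is an absolute constant $C$ such that, for $3\le k\le d$ and
$n\ge Cd$, every nonempty fiber $\M_{n,d}$ is connected by moves of
arity $k$.
\end{corollary}
\begin{proof}
It suffices to treat $k=3$ and $d\ge4$. Two quartic monomials of one
fiber that share a variable differ by a ternary move. By the case
$d=4$ of the preceding proposition, every quartic monomial of weight
$w\ge C$ is therefore joined to one divisible by $x_3$.

A monomial with $n\ge Cd$ has a quartic factor of weight at least $C$.
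Extract $x_3$ from this factor, multiply the remaining cubic by the
next variable, and repeat. The quartic weight never decreases. We reach
$x_3^{d-3}$ times a cubic monomial, and any two monomials of this form
in the fiber differ by one ternary move.
\end{proof}

\subsection{The two implications}
\begin{proof}[Proof of Theorem~\ref{main:goldbach}]
(i) Let $w$ be large and odd, and take $X=w$. By \eqref{eq:half} and
the hypothesis, every even $N\in[w/2,w]$ has $r(N)>K$. The two largest
labels of a monomial in $\M_{w,3}$ have sum at least $2w/3$, so every
such monomial is rich. Also $r(w-3)>K$. By
Theorem~\ref{main:structure}(ii), there is a constant $C$ such that
\begin{equation}\label{eq:normal}
 \text{every cubic monomial of weight }w\ge C\text{ equals }
 x_3Q_{w-3}\text{ in }G .
\end{equation}
We also take $C$ so large that $r(N)>0$ for all even $N\ge C$.

Fibers of degree at most two are connected. If $d\ge3$ and $n\ge Cd$,
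a monomial of $\M_{n,d}$ has a cubic factor of weight $w\ge C$. Apply
\eqref{eq:normal}, multiply $Q_{w-3}$ by the next variable, and repeat.
The cubic weight never decreases, so the monomial equals
$x_3^{d-2}Q_{n-3(d-2)}$. The fiber is therefore connected. By
\eqref{eq:normal} the cubic part of $J/I$ has finite dimension, and
Proposition~\ref{prop:generators} shows that $J/I$ is finitely
generated.

Now adjoin to $\Podd$ all odd integers in $[3,3C]$. We claim that
\eqref{eq:normal} then holds in every weight. If $w\le3C$, two moves
take any cubic monomial to $x_3^2x_{w-6}$. If $w>3C$, replace the two
largest labels by primes. The larger of these primes is at least
$w/3>C$, so we can replace it and the third label by primes as well.
All three labels are now prime, and \eqref{eq:normal} applies. This
proves the claim, and the reduction above now connects every fiber.

(ii) Let $N$ be a large multiple of six with $r(N)=0$. Put $n=N+3$ and
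$X=2n$. By \eqref{eq:classical} and \eqref{eq:levels},
$|\E_4|=o(n/\log n)$. So for $j=1,2$ there is an odd prime
$a_j\le n/2$ with $a_j\equiv j\pmod3$ and $r(n-a_j)>K$. Put
$g_j=x_{a_j}Q_{n-a_j}$.

No monomial of $\M_{n,3}$ involves $x_3$, so the three labels of each
monomial have a common residue modulo $3$. A move keeps one label and
therefore keeps this residue. Hence $g_1\ne g_2$. On the other hand,
$g_1^2$, $g_1g_2$ and $g_2^2$ are classes of rich monomials in
$\M_{2n,6}$. They are equal by Theorem~\ref{main:structure}(i), so
\[
 (g_1-g_2)^2=0
\]
and $G$ is not reduced. Moreover $(J/I)_{n,3}\ne0$. Since $J/I$
vanishes in degrees below three, infinitely many such $N$ would require
infinitely many generators.
\end{proof}

The proof shows that every large multiple of six that fails Goldbach's
conjecture gives a disconnected cubic fiber. An exponent below $1/2$ in
Theorem~\ref{main:cubic} would therefore improve on \eqref{eq:half} as
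a bound for the number of these failures.

\subsection{A thin enlargement of the support}
The missing Goldbach representations can be supplied by very few extra
labels. The following argument resembles the use of a linear form of
square zero to prove that an Artinian algebra is Koszul \cite{CRV}.

\begin{proposition}\label{prop:thin}
There is a set $\A\supseteq\Podd$ of odd integers, each at least $3$,
with $|(\A\setminus\Podd)\cap[1,X]|\ll(\log X)^4$, whose binary
Goldbach ring is a Koszul domain over every field.
\end{proposition}
\begin{proof}
Erd\H os \cite{Erdos} proved that there is a set $B_0$ of positive
integers, with $O((\log X)^2)$ elements up to $X$, such that every
large integer is a prime plus an element of $B_0$. Let $B$ consist of
the even elements of $B_0\cup(B_0-1)$ and a long enough initial segment
of the nonnegative even integers. Then every odd integer at least $3$
lies in $\Podd+B$. Put $U=3+B$ and $\A=\Podd\cup(3+B+B)$. Thus
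$U\subseteq\A$, every even integer at least $6$ lies in $U+\Podd$, and
$U+U\subseteq3+\A$.

Order $\A$ with $3$ first, the other elements of $U$ next, and the
remaining elements last. Call a word $(a,b)$ in $\A$ \emph{normal} if
it is lexicographically least among the two-letter words of its sum.
Its first letter lies in $U$, and equals $3$ whenever $a+b\in3+\A$.
Call a longer word normal if all its consecutive pairs are normal.

In a normal word $(a_1,\ldots,a_d)$, the letters $a_1,\ldots,a_{d-1}$
lie in $U$. It follows that $a_1=\cdots=a_{d-2}=3$. So there is at most
one normal word of each length and sum. Replacing a consecutive pair
that is not normal by the normal pair of the same sum lowers a word
lexicographically. Each length and sum has finitely many words, so
binary moves take every word to the normal one. Hence every fiber is
connected. The normal words form a Poincar\'e--Birkhoff--Witt basis of
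this locally finite bigraded algebra, which is therefore Koszul
\cite{Priddy}.
\end{proof}

\section{Depth of the two truncations}\label{sec:depth}

In this section $m$ is large and $L=\log m$. Depth is taken at the
ideal $\m$ generated by the variables of $R^{<m}$.

\subsection{The variable cutoff}
Let $c$ be an odd composite number near $m/2$. The ring has no variable
$x_c$, but Lemma~\ref{lem:core} singles out a class that behaves like
$x_cx_px_q$ for each $p$ and $q$. These classes define a homomorphism
$\m^2\to G^{<m}$ that does not extend to $R^{<m}$.

\begin{proof}[Proof of Theorem~\ref{main:depth}(i)]
Fix $c\equiv25\pmod{30}$ with $|c-m/2|\le15$. Call $t\in\A_m$
\emph{suitable} for a pair $p,q\in\A_m$ if
\[
 t\equiv c\pmod3,\qquad r_m(c+p+q-t)\ge m/L^3 .
\]

\emph{The classes.}
For any $p,q,q'\in\A_m$, some $t$ is suitable for both $p,q$ and
$p,q'$. To see this, take $t\in[c-m/4,\,c-m/8]$ if $p\le m/2$, and
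$t\in[c+m/8,\,c+m/4]$ otherwise. In either case $c+p+q-t$ and
$c+p+q'-t$ lie in $[m/8,15m/8]$. The interval for $t$ contains
$\gg m/L$ primes congruent to $c$, and Lemma~\ref{lem:almost-all}(a)
excludes only $O(m/L^2)$ of them. For a suitable $t$ define
\[
 g_{p,q}=x_tQ_{c+p+q-t}\in G^{<m}.
\]
By Lemma~\ref{lem:core} this class does not depend on $t$. It is
nonzero and symmetric in $p,q$.

\emph{Compatibility.}
We claim that
\begin{equation}\label{eq:compatible}
 x_{q'}g_{p,q}=x_qg_{p,q'}\qquad(p,q,q'\in\A_m).
\end{equation}
Choose a common suitable $t$ and put $w=c+p+q+q'-t$. The two sides are
$x_t\cdot x_{q'}Q_{w-q'}$ and $x_t\cdot x_qQ_{w-q}$. Since
$w\equiv p+q+q'\pmod3$, Lemma~\ref{lem:core} proves
\eqref{eq:compatible} unless $p,q,q'$ have three different residues.
In that case exactly one of them is $3$.

Suppose that $q'=3$; the case $q=3$ is symmetric. There are at least
$m/L^3$ representations $w-3=b+b'$ in $\A_m$. Discard those with a
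summand at most $m/L^4$, and those for which $b+3$ or $b'+3$ is
exceptional. By \eqref{eq:classical} at least one remains. Every
representation of $b+3$ or $b'+3$ uses primes at most $m$, so
\[
 r_m(w-b)=r(b'+3)\ge m/L^8,\qquad r_m(w-b')=r(b+3)\ge m/L^8 .
\]
The residues of $b$ and $b'$ are $1$ and $2$, so we may assume
$b\equiv q\pmod3$. Lemma~\ref{lem:core} and \eqref{eq:edge} give
$x_qQ_{w-q}=x_bQ_{w-b}=x_3Q_{w-3}$, as required. Finally, if $p=3$,
the cases already proved give
\[
 x_{q'}g_{q,3}=x_3g_{q,q'}=x_qg_{q',3}.
\]

\emph{The depth bound.}
The module $\m^2$ is presented by its quadratic monomials and their
linear syzygies. By \eqref{eq:compatible}, the assignment
$x_px_q\mapsto g_{p,q}$ defines a nonzero homomorphism
$\varphi:\m^2\to G^{<m}$ of bidegree $(c,1)$. If $\depth G^{<m}\ge2$,
then $\operatorname{Ext}^1_{R^{<m}}(R^{<m}/\m^2,G^{<m})=0$. The map
$\varphi$ would then be multiplication by an element of $G^{<m}$,
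which we may take to have bidegree $(c,1)$. That graded piece is zero,
because $c$ is composite. Hence $\depth G^{<m}\le1$.
\end{proof}

\begin{remark}
Connectivity fails at every large variable cutoff. Take
$n\equiv3\pmod6$ within $3$ of $5m/2$. No cubic monomial of this weight
on $\A_m$ involves $x_3$. By Lemma~\ref{lem:almost-all}(a), there are
primes $a\in[3m/4,m]$ of both nonzero residues with $r_m(n-a)>0$. As in
the proof of Theorem~\ref{main:goldbach}(ii), they give two components.
\end{remark}

\subsection{The relation-weight cutoff}
\begin{proof}[Proof of Theorem~\ref{main:depth}(ii)]
Let $U$ be the abelian group with generators $[p]$ for $p\in\A_m$ and
relations $[p]+[q]=[p']+[q']$ whenever $p+q=p'+q'\le m$. As in
\cite[Proposition~6.7]{Nelson}, inverting the variables of $G^{\le m}$
gives the group algebra $\kk[U]$. So $G^{\le m}$ has a minimal prime
whose quotient has dimension $\operatorname{rank}U$. Let $V$ be the
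quotient of $U\otimes\mathbb Q$ by the span of $[3]$ and $[5]$. Then
\[
 \depth G^{\le m}\le\operatorname{rank}U\le2+\dim V .
\]
Every binary relation among primes at most $m/2$ has weight at most
$m$. By \cite[Theorems~6.2 and~6.5]{Nelson}, the group of these
relations is generated by $[3]$ and $[5]$ when $m$ is large. Hence
$[p]=0$ in $V$ for all $p\le m/2$.

\emph{Every cutoff.}
For $H\ge4$, consider the primes $p>m/2$ with $H\le m-p<2H$. If there
are any, then $H<m/2$. Each set $p+\A_H$ has $\gg H/\log H$ elements
and lies in $(m-2H,m]$. If $p+\A_H$ meets $p'+\A_H$, then $[p]=[p']$
in $V$. These primes therefore have $O(\log H)$ distinct images in
$V$. Summing over powers of two gives $\dim V\ll L^2$.

\emph{Almost every cutoff.}
Let $m/2<p\le m-3$. Suppose that $p+a$ is not exceptional for some odd
prime $a\le\min(m-p,\,m/L^4)$. Then $r(p+a)\ge m/(2L^3)>a$, so
$p+a=b+b'$ with primes $b,b'>a$. Thus $[p]=[b]+[b']-[a]$ involves only
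labels smaller than $p$. If this holds for every such $p$, then $V$ is
spanned by the at most two primes in $(m-3,m]$, and the depth is at
most four.

Suppose that it fails for $p=m-h$. Then $3\le h<m/L^4$, since
otherwise $E(m)\gg m/L^5$, contrary to \eqref{eq:classical}. Every
element of $p+\A_h$ is exceptional, so the interval $(m-h,m]$ contains
$\gg h/\log m$ exceptional integers. Choose one such interval for each
failing cutoff $m\le X$. By the Vitali covering lemma, a disjoint
subfamily has total length at least a third of that of the union. The
number of failing cutoffs is therefore $O(E(X)\log X)$, and
\eqref{eq:half} completes the proof.
\end{proof}

\section{Further questions}\label{sec:questions}

By Theorem~\ref{main:goldbach}(ii), a proof that $G$ is a domain must
prove Goldbach's conjecture for large multiples of six. The following
questions do not appear to require this.

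\begin{question}
For fixed $d\ge4$, is $\M_{n,d}$ connected for almost all
$n\equiv d\pmod2$?
\end{question}
Corollary~\ref{cor:hilbert} gives a positive answer from any bound
$E(X)\ll X^\theta$ with $\theta<2/d$. The bound \eqref{eq:half} just
misses the case $d=4$.

\begin{question}
Is $\depth G^{<m}=0$ for almost all $m$? Does depth one occur
infinitely often?
\end{question}
The proof of Theorem~\ref{main:depth}(i) uses only the distribution of
primes in long intervals. We expect the choice between zero and one to
depend on the last few primes below $m$.

\end{document}
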